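\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exm}[Th]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{\bf Silting modules and AIR-tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

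\begin{document}
\maketitle

\begin{abstract}
Zhang and Wei showed that cosilting modules and AIR-cotilting modules are the
same over every ring, and asked whether this also holds for silting modules and
AIR-tilting (that is, large support $\tau$-tilting) modules. We answer the
question in the negative and determine the obstruction. To a projective
presentation we attach an ideal, its content. A finendo quasi-tilting module is
AIR-tilting exactly when some presentation has content inside the annihilator,
and it is silting exactly when some presentation has content equal to the
annihilator. It follows that the two notions agree over hereditary rings,
exchange rings and commutative noetherian rings. They differ for a finite module
over a noetherian $\Z$-algebra, and they differ over a commutative ring.
\end{abstract}

\section{Introduction}

The support $\tau$-tilting modules of Adachi, Iyama and Reiten \cite{AIR}
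complete classical tilting theory over a finite dimensional algebra. There are
two ways of carrying them over to an arbitrary ring $R$. For a map $\sigma$
between projective modules, let $\D_\sigma$ be the class of modules $X$ such that
$\Hom_R(\sigma,X)$ is surjective. Following Angeleri H\"ugel, Marks and
Vit\'oria \cite{AMV}, a module $M$ is \emph{silting} if $\D_\sigma=\Gen M$ for
some projective presentation $\sigma$ of $M$. Following Wei \cite{W}, and in the
terminology of \cite{ZW}, $M$ is \emph{AIR-tilting} if it satisfies the two
conditions below.
\begin{enumerate}
\item[(A1)] $M$ has a projective presentation $\sigma$ such that
$M^{(J)}\in\D_\sigma$ for every set $J$.
\item[(A2)] There is an exact sequence $R\xrightarrow{g}M_0\to M_1\to0$ with
$M_0,M_1\in\Add M$ such that $\Hom_R(g,M^{(J)})$ is surjective for every set $J$.
\end{enumerate}

One has the implications
\[
\text{silting}\ \Longrightarrow\ \text{AIR-tilting}\ \Longrightarrow\
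\text{finendo quasi-tilting}.
\]
The second is known not to be reversible; see \cite{ZW}, and \cite{AH,BHPST} for
comparisons of silting and quasi-tilting modules. The three dual notions coincide
over every ring by the main theorem of Zhang and Wei \cite{ZW}; for cosilting
modules see also \cite{BP}. Whether the first implication can be reversed is left
as a question in Sections 1 and 4 of \cite{ZW}. Higher versions of these notions
are studied in \cite{CW}.

No torsion class can distinguish the two notions. Indeed, every AIR-tilting
module $M$ has a complement $M'\in\Add M$ such that $M\oplus M'$ is silting
\cite{W,ZW}. An answer therefore needs an invariant which is sensitive to the
multiplicities of the summands of $M$. We use the \emph{content} of a
presentation $\sigma\colon P_1\to P_0$, by which we mean the ideal
\[
c(\sigma)=\sum_{h\in\Hom_R(P_1,R)}h(\Ker\sigma).
\]

In Section 2 we characterize both notions by means of the content. In Section 3
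we use this to find classes of rings over which they agree. In Section 4 we show
that, over certain triangular matrix rings, they encode two lifting problems:
lifting a projective module modulo an ideal, and lifting it to a projective
generator. This produces noetherian counterexamples. Section 5 contains a
commutative counterexample. The main results are the following.

\begin{Th}\label{A}
Let $M$ be a finendo quasi-tilting module over a ring $R$.
\begin{enumerate}
\item[(1)] $M$ is AIR-tilting if and only if $c(\sigma)\subseteq\Ann M$ for some
projective presentation $\sigma$ of $M$.
\item[(2)] $M$ is silting if and only if $c(\sigma)=\Ann M$ for some projective
presentation $\sigma$ of $M$.
\end{enumerate}
\end{Th}

\begin{Th}\label{B}
An AIR-tilting $R$-module $M$ is silting in each of the following cases.
\begin{enumerate}
\item[(1)] $M$ has projective dimension at most one.
\item[(2)] $R$ is an exchange ring, for instance semiperfect or von Neumann regular.
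\item[(3)] $R$ is commutative with finitely many minimal primes, for instance
noetherian or a domain.
\end{enumerate}
\end{Th}

\begin{Th}\label{C}
AIR-tilting modules need not be silting. More precisely:
\begin{enumerate}
\item[(1)] For each $m\ge2$ there are a module-finite $\Z$-algebra and a finite
module $M$ of projective dimension two such that $M^r$ is AIR-tilting for all
$r\ge1$, and is silting if and only if $r\ge m$.
\item[(2)] There are a finitely generated $\mathbb C$-algebra and a finitely
presented AIR-tilting module $M$ such that $M^r$ is not silting for any integer
$r\ge1$.
\item[(3)] There is a countable commutative ring with an AIR-tilting module which
is not silting.
\end{enumerate}
\end{Th}

These results settle the question of \cite{ZW}, but their scope is limited. They
concern individual modules over general rings. They make no progress on the main
open problem of $\tau$-tilting theory over finite dimensional algebras, Demonet's
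lattice point conjecture (see \cite{MP} for its current state).

Throughout, rings are associative with identity, modules are left modules and
ideals are two-sided. We write $\Add M$ for the class of direct summands of
direct sums of copies of $M$, and $\Gen M$ for the class of quotients of such
sums. The trace of a projective $R$-module $P$ is the ideal
$\tr P=\sum_{h\in\Hom_R(P,R)}h(P)$. Thus $P=(\tr P)P$, and $P$ is a generator if
and only if $\tr P=R$. We use Kaplansky's theorem that projective modules over a
local ring are free \cite{K}.

\section{The content of a projective presentation}

In this section we prove Theorem \ref{A}. We start with some elementary
properties of the content, which is a version of the classical order ideal.

\begin{Def}
Let $f\colon P\to Y$ be a homomorphism with $P$ projective. The \emph{content} of
$f$ is $c(f)=\sum_{h\in\Hom_R(P,R)}h(\Ker f)$.
\end{Def}

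This is an ideal, since $\Hom_R(P,R)$ is a right $R$-module. Clearly
\[
c(f)\subseteq\tr P,\qquad c(P\to0)=\tr P,\qquad c(f\oplus f')=c(f)+c(f').
\]

\begin{Lem}\label{content}
Let $f\colon P\to Y$ be as above and let $K=\Ker f$.
\begin{enumerate}
\item[(1)] Every homomorphism $P\to X$ vanishes on $K$ if and only if $c(f)X=0$.
\item[(2)] For an ideal $\fa$, one has $c(f)\subseteq\fa$ if and only if
$K\subseteq\fa P$. If $K=\fa P$, then $c(f)=\fa\tr P$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) For necessity, use the maps $p\mapsto h(p)x$ with $h\in\Hom_R(P,R)$ and
$x\in X$. For sufficiency, let $(p_i,h_i)$ be a dual basis of $P$. For
$u\colon P\to X$ and $k\in K$ we have $u(k)=\sum_ih_i(k)u(p_i)\in c(f)X$.

(2) If $c(f)\subseteq\fa$, apply (1) to $P\to P/\fa P$. The other assertions
follow from $h(\fa P)=\fa h(P)$.
\end{proof}

\begin{Lem}\label{Dsigma}
If $\sigma\colon P_1\to P_0$ is a projective presentation of $M$, then
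\[
\D_\sigma=\{X\mid \Ext^1_R(M,X)=0\ \text{and}\ c(\sigma)X=0\}.
\]
\end{Lem}

\begin{proof}
Let $\Omega$ be the image of $\sigma$. The map $\Hom_R(\sigma,X)$ is the
composite
\[
\Hom_R(P_0,X)\to\Hom_R(\Omega,X)\hookrightarrow\Hom_R(P_1,X),
\]
so it is surjective if and only if both factors are. The first is surjective if
and only if $\Ext^1_R(M,X)=0$. By Lemma \ref{content}(1), the second is surjective
if and only if $c(\sigma)X=0$.
\end{proof}

The next lemma shows that all possible contents can be read off from a single
syzygy.

\begin{Lem}\label{syzygy}
Let $0\to\Omega\oplus G\to P_0\to M\to0$ be exact, with $G$ and $P_0$ projective.
Then the contents of the projective presentations of $M$ are exactly the contents
of the epimorphisms from projective modules onto $\Omega$.
\end{Lem}

\begin{proof}
For a module $Y$, let $\mathcal C(Y)$ be the set of contents of epimorphisms from
projective modules onto $Y$. We claim that $\mathcal C(Y)=\mathcal C(Y\oplus G')$
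whenever $G'$ is projective. One inclusion follows from
$c(\pi\oplus1_{G'})=c(\pi)$. Conversely, let $\pi\colon P\to Y\oplus G'$ be an
epimorphism with $P$ projective. Then $\pi^{-1}(Y)$ is a direct summand of $P$
containing $\Ker\pi$, and the restriction $\pi^{-1}(Y)\to Y$ has the same content
as $\pi$. This proves the claim.

By Schanuel's lemma, $\mathcal C(\Omega')=\mathcal C(\Omega)$ for every first
syzygy $\Omega'$ of $M$. Finally, a projective presentation is an epimorphism
onto such a syzygy followed by the inclusion.
\end{proof}

We will also need the following observation.

\begin{Lem}\label{trace}
Let $\fa$ be an ideal of a ring $\Lambda$, and let $P$ be a projective
$\Lambda$-module such that $P/\fa P$ is a generator over $\Lambda/\fa$. Then the
following are equivalent:
\[
\text{$P$ is a generator};\qquad \fa\tr P=\fa;\qquad \fa\subseteq\tr P.
\]
\end{Lem}

\begin{proof}
Each condition implies the next. Every map $P\to\Lambda/\fa$ lifts to $\Lambda$,
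so $\tr P+\fa=\Lambda$. Hence the last condition implies the first.
\end{proof}

By \cite[Section 3]{AMV}, a module $M$ is \emph{finendo quasi-tilting} if and only
if it satisfies (A2) and $\Ext^1_R(M,X)=0$ for all $X\in\Gen M$. We take this as
the definition. Silting modules are finendo quasi-tilting by the same reference.
So are AIR-tilting modules, by Lemma \ref{Dsigma} and because $\D_\sigma$ is closed
under quotients.

Note that the map $g$ in (A2) has kernel $\Ann M$. Indeed, $\Ann M$ annihilates
$M_0$, and every map $R\to M$ factors through $g$.

\begin{Pro}\label{key}
Let $M$ be finendo quasi-tilting with annihilator $I$. Let
$\sigma\colon P_1\to P_0$ be a projective presentation of $M$, and put
$c=c(\sigma)$.
\begin{enumerate}
\item[(1)] $\Gen M\subseteq\D_\sigma$ if and only if $c\subseteq I$.
\item[(2)] $\Gen M=\D_\sigma$ if and only if $c=I$.
\item[(3)] If $c\subseteq I$, then $I/c$ is the trace of a projective $R/c$-module.
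\end{enumerate}
\end{Pro}

\begin{proof}
Let $\Omega$ be the image of $\sigma$. Assertion (1) is immediate from Lemma
\ref{Dsigma}.

(2) Suppose that $c=I$, and let $X\in\D_\sigma$. Then $IX=0$ and
$\Ext^1_R(M_1,X)=0$. Each element of $X$ defines a map $R/I\to X$. This map extends
to $M_0$, because the sequence $0\to R/I\to M_0\to M_1\to0$ is exact. Hence
$X\in\Gen M$. Together with (1), this gives $\Gen M=\D_\sigma$.

Suppose conversely that $\Gen M=\D_\sigma$. Then $c\subseteq I$ by (1). For the
other inclusion we apply to $R/c$ the pushout used for the Bongartz completion in
\cite{AMV}. Put $J=\Hom_R(P_1,R/c)$. By Lemma \ref{content}(1), the canonical map
$P_1^{(J)}\to R/c$ factors through $\Omega^{(J)}$. Pushing out
$\Omega^{(J)}\subseteq P_0^{(J)}$ along the induced map gives an exact sequence
\[
0\to R/c\to X\to M^{(J)}\to0.
\]
By construction, every map $P_1\to X$ with image in $R/c$ factors through
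$\sigma$.

Let $u\colon P_1\to X$ be arbitrary. Its composite with $X\to M^{(J)}$ has the form
$v\sigma$, since $M^{(J)}\in\D_\sigma$. Lift $v$ to a map $v'\colon P_0\to X$. Then
$u-v'\sigma$ has image in $R/c$, so $u$ factors through $\sigma$. Thus
$X\in\D_\sigma=\Gen M$. It follows that $I$ annihilates $X$, hence also $R/c$, and
so $I\subseteq c$.

(3) By Lemma \ref{content}(2), the module $\Omega/c\Omega\cong P_1/cP_1$ is
projective over $R/c$. By Schanuel's lemma, the same holds for $\Omega'/c\Omega'$
whenever $\Omega'$ is a first syzygy of a module in $\Add M$.

Choose an exact sequence $0\to\Omega_0\to P\to M_0\to0$ with $P$ projective, and
lift $g$ to $\tilde g\colon R\to P$. The kernel of $P\to M_1$ is
$\Omega_1=\Omega_0+\tilde g(R)$. The epimorphism
\[
R\oplus\Omega_0\to\Omega_1,\qquad(r,w)\mapsto\tilde g(r)-w,
\]
has kernel $W=\{(r,\tilde g(r))\mid r\in I\}$. Modulo $c$ it becomes a split
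epimorphism of projective $R/c$-modules. Its kernel $Q$, which is the image of
$W$, is therefore a direct summand of $R/c\oplus\Omega_0/c\Omega_0$. The first
projection maps $Q$ onto $I/c$, so $I/c\subseteq\tr Q$.

We claim that $\Hom_R(Q,M_0)=0$. A map $Q\to M_0$ extends to
$R/c\oplus\Omega_0/c\Omega_0$, and so is induced by a map
$h\colon R\oplus\Omega_0\to M_0$. As $\Ext^1_R(M_0,M_0)=0$, the restriction of $h$
to $\Omega_0$ extends to a map $h'\colon P\to M_0$. For $r\in I$ we get
\[
h(r,\tilde g(r))=r\bigl(h(1,0)+h'\tilde g(1)\bigr)=0,
\]
which proves the claim. Since $R/I$ embeds in $M_0$, we have $\Hom_R(Q,R/I)=0$.
Hence $\tr Q\subseteq I/c$.
\end{proof}

Condition (A1) for $\sigma$ is equivalent to $\Gen M\subseteq\D_\sigma$. So parts
(1) and (2) of Proposition \ref{key} prove Theorem \ref{A}.

\section{Rings over which AIR-tilting modules are silting}

In this section we prove Theorem \ref{B}. By Proposition \ref{key}(3), the gap
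between an AIR-tilting module and a silting module is a trace ideal of a factor
ring. The gap can be closed whenever this ideal lifts.

\begin{Lem}\label{lift}
Let $M$ be AIR-tilting with annihilator $I$, and let $\sigma$ be a projective
presentation of $M$. If $I=c(\sigma)+\tr P$ for some projective $R$-module $P$,
then $M$ is silting.
\end{Lem}

\begin{proof}
The presentation $\sigma\oplus(P\to0)$ of $M$ has content $I$. Apply Theorem
\ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $I=\Ann M$.

(1) Take a presentation $\sigma$ which is a monomorphism, so that $c(\sigma)=0$. By
Proposition \ref{key}(3), $I$ is the trace of a projective $R$-module, and Lemma
\ref{lift} applies.

For the remaining cases, choose $\sigma\colon P_1\to P_0$ with
$c=c(\sigma)\subseteq I$. Choose a projective $R/c$-module $Q$ with trace $I/c$.

(2) The ring $R/c$ is an exchange ring, and its idempotents lift to $R$ \cite{N}.
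Every projective module over an exchange ring is isomorphic to a direct sum of
left ideals generated by idempotents \cite{Wa}. Hence there are idempotents
$e_\alpha\in R$ with $I=c+\sum_\alpha Re_\alpha R$. Apply Lemma \ref{lift} to
$P=\bigoplus_\alpha Re_\alpha$.

(3) Let $Z$ be the set of primes $\fp$ with $c\subseteq\fp$ and
$I\not\subseteq\fp$. We first show:
\begin{enumerate}
\item[(a)] if $\fp\notin Z$, then $I_\fp=c_\fp$;
\item[(b)] if $\fp\in Z$, then $I_\fp=R_\fp$ and $c_\fp=0$.
\end{enumerate}
In (a), if $c\not\subseteq\fp$ then both ideals are $R_\fp$. Otherwise
$I\subseteq\fp$. Then $Q=IQ$ forces the free $(R/c)_\fp$-module $Q_\fp$ to be zero,
and so $(I/c)_\fp=0$.

In (b) we have $I_\fp=R_\fp$, so $M_\fp=0$. With $K=\Ker\sigma$, it follows that
$K_\fp$ is a direct summand of $(P_1)_\fp$. It lies in $\fp(P_1)_\fp$ by Lemma
\ref{content}(2). Thus $K_\fp$ is free and $K_\fp=\fp K_\fp$. Therefore $K_\fp=0$,
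and $c_\fp=0$.

Now let $\fq\subseteq\fp$ be primes. If $\fp\in Z$, then localizing (b) gives
$I_\fq\ne c_\fq$, so $\fq\in Z$. If $\fp\notin Z$, then localizing (a) gives
$I_\fq=c_\fq$, so $\fq\notin Z$. Hence both $Z$ and its complement are unions of
irreducible components of the spectrum. There are only finitely many components,
so $Z$ is open and closed.

Let $e$ be the idempotent with $Z=\{\fp\mid e\notin\fp\}$. By (a) and (b), the
ideals $I$ and $c+Re$ agree at every prime. Apply Lemma \ref{lift} to $P=Re$.
\end{proof}

\section{AIR-tilting modules over triangular matrix rings}

In this section we prove the first two parts of Theorem \ref{C}. The construction
is a form of one-point extension.

Let $\fa$ be an ideal of a ring $\Lambda$, and put $\bar\Lambda=\Lambda/\fa$. Let
$L$ be a finitely generated projective generator over $\bar\Lambda$. Put
$E=\End_\Lambda(L)^{\mathrm{op}}$, so that $L$ is a $\Lambda$-$E$-bimodule. Set
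\[
R=\begin{pmatrix}E&0\\L&\Lambda\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
T=Re,\qquad S=T/L,\qquad M=T\oplus S.
\]
We identify $\Lambda$-modules with the $R$-modules annihilated by $e$. Since
$\Lambda=R(1-e)$, projective $\Lambda$-modules are projective over $R$. A
\emph{lift} of a $\bar\Lambda$-module $Y$ is a projective $\Lambda$-module $P$ with
$P/\fa P\cong Y$.

\begin{Pro}\label{triangular}
For every integer $r\ge1$, the $R$-module $M^r$ is finendo quasi-tilting. Moreover:
\begin{enumerate}
\item[(1)] $M^r$ is AIR-tilting if and only if $L^r$ has a lift.
\item[(2)] $M^r$ is silting if and only if $L^r$ has a lift which is a generator.
\end{enumerate}
\end{Pro}

\begin{proof}
The module $L$ is faithful over $\bar\Lambda$. So $I=\Ann M$ is the ideal $\fa$,
placed in the lower right corner of $R$.

Let $X\in\Gen M=\Gen T$, and choose an epimorphism $T^{(J)}\to X$. A map $L\to X$
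has image in $(1-e)X$, which is a quotient of $(1-e)T^{(J)}=L^{(J)}$. As $L$ is
projective over $\bar\Lambda$, the map lifts to $L\to L^{(J)}$. This lift is given
by finitely many elements of $E=eRe$, so it extends to $T\to T^{(J)}$. Hence
$\Ext^1_R(S,X)=0$, and so $\Ext^1_R(M,X)=0$.

Since $L$ is a generator, $\bar\Lambda\cong L^s\varepsilon$ for some $s$ and some
idempotent $s\times s$ matrix $\varepsilon$ over $E$. As $R/I=T\oplus\bar\Lambda$,
we obtain an exact sequence
\[
0\to R/I\to T\oplus T^s\varepsilon\to S^s\varepsilon\to0.
\]
Its last two terms lie in $\Add M$. Every map $R\to M^{(J)}$ factors through $R/I$,
and then extends to the middle term because
$\Ext^1_R(S^s\varepsilon,M^{(J)})=0$. So (A2) holds. Thus $M$, and with it $M^r$, is
finendo quasi-tilting.

The module $L^r$ is a first syzygy of $M^r$. By Theorem \ref{A} and Lemma
\ref{syzygy}, it remains to examine the epimorphisms $\pi\colon P\to L^r$ with $P$
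projective over $R$. Since $IL=0$, Lemma \ref{content}(2) shows that
$c(\pi)\subseteq I$ if and only if $\Ker\pi=IP$. In that case $eP=0$, because $eI=0$
and $eL=0$. So $P$ is a projective $\Lambda$-module, and it is a lift of $L^r$.
Conversely, every lift gives such an epimorphism. This proves (1).

For a lift $P$, every $R$-linear map $P\to R$ has image in
$(1-e)R=L\oplus\Lambda$, and $\fa L=0$. Hence $c(\pi)=\fa\tr_\Lambda P$, where the
trace is taken over $\Lambda$. By Lemma \ref{trace}, this equals $I$ if and only if
$P$ is a generator over $\Lambda$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Take
\[
\Lambda=\{(a_{ij})\in M_m(\Z)\mid a_{ij}\in2\Z\ \text{for}\ i>j\},\qquad
\fa=3\Lambda.
\]
Then $\bar\Lambda=M_m(\F_3)$. Take $L=\F_3^m$, so that $E=\F_3$. The ring $R$ is
module-finite over $\Z$, and $M$ has $3^{m+2}$ elements.

Let $e_1,\dots,e_m$ be the diagonal matrix units. Each $\Lambda e_j$ has rank $m$
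over $\Z$, so it is a lift of $L$. Hence every $M^r$ is AIR-tilting. For $r\ge m$,
the generator $\Lambda\oplus(\Lambda e_1)^{r-m}$ is a lift of $L^r$, so $M^r$ is
silting.

Conversely, let $P$ be a lift of $L^r$ which is a generator. As an abelian group
$P$ is free, and $P/3P$ has dimension $mr$, so $P$ has rank $mr$. Thus $P/2P$ is a
projective generator of dimension $mr$ over the $\F_2$-algebra $\Lambda/2\Lambda$.

The projective modules $\Lambda e_j/2\Lambda e_j$ have dimension $m$ and
endomorphism ring $\F_2$. They are pairwise non-isomorphic. Indeed,
$a\mapsto a_{jj}\bmod2$ is a ring homomorphism, and the resulting simple module is
a quotient of $\Lambda e_i$ if and only if $i=j$. All $m$ of these projective
modules are summands of $P/2P$. Therefore $mr\ge m^2$, that is, $r\ge m$.

Finally, $S$ has the projective resolution
$0\to\Lambda e_1\xrightarrow{3}\Lambda e_1\to T\to S\to0$, and its syzygy $L$ is not
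projective. So $M$ has projective dimension two.
\end{proof}

Thus the bound in Theorem \ref{B}(1) is sharp, and commutativity cannot be
dropped from Theorem \ref{B}(3). The same example shows that being a silting
module is not a Zariski-local property.

\begin{Cor}
There are a module-finite $\Z$-algebra $R$ and a finite $R$-module $M$ which is not
silting, although $M[1/2]$ is silting over $R[1/2]$ and $M[1/3]$ is silting over
$R[1/3]$.
\end{Cor}

\begin{proof}
Take $R$ and $M$ as above. The module $M[1/3]$ is zero, and the zero module is
silting with respect to $R[1/3]\to0$. Inverting $2$ replaces $\Lambda$ by
$M_m(\Z[1/2])$. Over this ring the generator $\Z[1/2]^m$ is a lift of $L$, so
Proposition \ref{triangular}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $D$ be the coordinate ring of a complex elliptic curve with one point removed.
Let $N$ be an invertible ideal of infinite order in $\Pic D$. Put
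\[
\bar\Lambda=\begin{pmatrix}D&N\\N^{-1}&D\end{pmatrix},
\]
with diagonal idempotents $e_1,e_2$. This is a finitely generated
$\mathbb C$-algebra. Hence it is a quotient $\Lambda/\fa$ of the path algebra
$\Lambda$ of a finite quiver with two vertices, whose vertex idempotents map to
$e_1,e_2$. We denote these idempotents of $\Lambda$ by $e_1,e_2$ as well.

The functor $X\mapsto e_1X$ is an equivalence from $\bar\Lambda$-modules to
$D$-modules. It sends $\bar\Lambda e_1$ to $D$ and $\bar\Lambda e_2$ to $N$. Take
$L=\bar\Lambda e_1$. Then $R$ is a finitely generated $\mathbb C$-algebra. As
$\Lambda e_1$ is a lift of $L$, the module $M$ is finitely presented and
AIR-tilting.

Let $P$ be a lift of $L^r$. Every projective module over a path algebra is a direct
sum of modules of the form $\Lambda e_i$ \cite{B}. So
$P\cong(\Lambda e_1)^{(a)}\oplus(\Lambda e_2)^{(b)}$ for some cardinals $a,b$, and
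$D^{(a)}\oplus N^{(b)}\cong D^r$. It follows that $a+b=r$. Taking determinants gives
$N^{\otimes b}\cong D$, so $b=0$. Then $\tr P=\Lambda e_1\Lambda$ does not contain
$e_2$. Hence $M^r$ is not silting, by Proposition \ref{triangular}(2).
\end{proof}

Proposition \ref{triangular} also shows that being AIR-tilting is not determined
by the class $\Add M$.

\begin{Exm}
Let $\Lambda$ be the ring of quaternions with integer coefficients, and let
$\fa=3\Lambda$. Then $\bar\Lambda\cong M_2(\F_3)$, and we take $L=\F_3^2$. The
generator $\Lambda$ is a lift of $L^2$. A lift of $L$ would have rank $2$ over
$\Z$. This is impossible, since $\mathbb Q\otimes\Lambda$ is a division algebra of
dimension $4$. Thus $M^2$ is silting, while $M$ is not even AIR-tilting.
\end{Exm}

\section{AIR-tilting modules over commutative rings}

In this section we prove Theorem \ref{C}(3). So the hypothesis on minimal primes in
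Theorem \ref{B}(3) cannot be omitted. We first find a commutative ring over which
the two lifting problems of Section 4 differ.

Let $D=\Z[\sqrt{-5}]$ and let $N=(2,1+\sqrt{-5})$, an invertible ideal which is not
principal. Let $\Lambda$ be the ring of sequences $f=(f_1,f_2,\dots)$ in $D[s]$ such
that
\begin{itemize}
\item $f_n(1)=f_{n+1}(0)$ for all $n$, and
\item the sequence is eventually constant, with value in $\Z$.
\end{itemize}
Let $\fb$ be the ideal of sequences which are eventually zero, and let
$\fa=\{f\mid f_1(0)=0\}$. Then $\Lambda$ is countable and commutative, with
$\Lambda/\fb=\Z$ and $\Lambda/\fa=D$.

\begin{Lem}\label{chain}
The $\Lambda/\fa$-module $N$ has a lift, but no lift of $N$ is a generator.
\end{Lem}

\begin{proof}
Let $L$ be the ideal of all $f\in\fb$ such that every $f_n$ lies in $N[s]$. We show
that $L$ is a lift, using the standard dual basis of a countably generated pure
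ideal. Put $u_0=0$, and for $n\ge1$ put
\[
u_n=(1,\dots,1,1-s,0,0,\dots),\qquad v_n=u_n-u_{n-1},
\]
where $1-s$ is in position $n$. Then $v_nu_{n+1}=v_n$. For $f\in\fb$, almost all
products $v_nf$ vanish and $f=\sum_nv_nf$.

Choose $a_1,a_2\in N$ and $b_1,b_2\in N^{-1}$ with $a_1b_1+a_2b_2=1$. For $f\in L$
we have
\begin{equation}\label{dual}
f=\sum_{n,i}(b_iv_nf)\,(a_iu_{n+1}).
\end{equation}
Here $a_iu_{n+1}\in L$, and $f\mapsto b_iv_nf$ is a $\Lambda$-linear map
$L\to\Lambda$. So $L$ is projective. The map $L\to N$, $f\mapsto f_1(0)$, is
surjective, and by \eqref{dual} its kernel is $\fa L$. Thus $L$ is a lift of $N$.

Now let $P$ be any lift of $N$. Let $P_n=D[s]\otimes_\Lambda P$, formed along the
ring homomorphism $f\mapsto f_n$. Then
\[
P_1/sP_1\cong N,\qquad P_{n+1}/sP_{n+1}\cong P_n/(s-1)P_n.
\]
We show by induction that $P_n\cong N[s]$. Suppose that $P_n/sP_n\cong N$. Then
$P_n$ is a projective module of rank one over the domain $D[s]$. It is therefore
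finitely generated, hence invertible. Since $D$ is normal, $\Pic D[s]=\Pic D$, and
so $P_n\cong N[s]$. This gives $P_{n+1}/sP_{n+1}\cong N$, and the induction
continues.

Suppose that $P$ is a generator. Then $P/\fb P$ is a nonzero free abelian group, so
there is an epimorphism $P\to\Lambda/\fb$. Lift it to $h\colon P\to\Lambda$, and
choose $p\in P$ with $h(p)\in1+\fb$. For large $n$, the $n$th component of $h(p)$ is
$1$, so $h$ induces an epimorphism $P_n\to D[s]$. Then $N[s]\cong D[s]$, and $N$ is
principal. This is a contradiction.
\end{proof}

We now replace the triangular matrix ring of Section 4 by a commutative ring. Let
$L$ be a lift of $N$, and put
\[
R=\Lambda[x]/(x\fa)=\Lambda\oplus Dx\oplus Dx^2\oplus\cdots.
\]
The annihilator of $x$ in $R$ is $I=\fa$, and we have $R/I=D[x]$ and
$R/xR=\Lambda$. Define
\[
U=R[1/x]=D[x,x^{-1}],\qquad C=U/D[x],\qquad M=U\oplus(C\otimes_\Lambda L).
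\]
Note that $\Ann M=I$.

\begin{Pro}
The $R$-module $M$ is AIR-tilting but not silting.
\end{Pro}

\begin{proof}
Let $F$ be the free $R$-module with basis $z_1,z_2,\dots$. The epimorphism $F\to U$,
$z_n\mapsto x^{-n}$, has as its kernel the free submodule $F'$ with basis
$z_n-xz_{n+1}$, $n\ge1$. The kernel of $F\to C$ is $F'+Rxz_1$. An element $rxz_1$
lies in $F'$ only if $r\in I$, and in that case it is zero. So we have an exact
sequence
\begin{equation}\label{C-seq}
0\to F'\oplus Rxz_1\to F\to C\to0,\qquad Rxz_1\cong R/I=D[x].
\end{equation}

Let $X\in\Gen M$, so that $xX=X$. For any $y_0,y_1,\dots\in X$, the equations
\[
xm_1=y_0,\qquad m_n-xm_{n+1}=y_n\quad(n\ge1)
\]
can be solved successively for $m_1,m_2,\dots\in X$. Hence
$\Ext^1_R(C,X)=0=\Ext^1_R(U,X)$. As $L$ is projective, $C\otimes_\Lambda L\in\Add C$.
Therefore $\Ext^1_R(M,X)=0$.

We have $C\otimes_\Lambda L\cong C\otimes_DN$, and $D$ is a summand of $N\oplus N$.
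So $C\in\Add M$. The sequence $R\to U\to C\to0$ satisfies (A2), since $IX=0$ and
$\Ext^1_R(C,X)=0$ for $X\in\Gen M$. Thus $M$ is finendo quasi-tilting.

Tensoring \eqref{C-seq} with $L$ over $\Lambda$ shows that $M$ has a first syzygy of
the form $N[x]\oplus G$ with $G$ projective. The canonical epimorphism
$R\otimes_\Lambda L\to N[x]$ has kernel $I(R\otimes_\Lambda L)$, so its content lies
in $I$. By Lemma \ref{syzygy} and Theorem \ref{A}, $M$ is AIR-tilting.

Suppose that $M$ is silting. By the same two results, there is an epimorphism
$\pi\colon P\to N[x]$ with $P$ projective and $c(\pi)=I$. By Lemma \ref{content}(2)
we have $\Ker\pi=IP$. So $P/IP\cong N[x]$, which is a generator over $R/I$.
Moreover $I=c(\pi)\subseteq\tr P$, so $P$ is a generator by Lemma \ref{trace}. Then
$P/xP$ is a projective generator over $\Lambda$ whose reduction modulo $\fa$ is $N$.
This contradicts Lemma \ref{chain}.
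\end{proof}

This completes the proof of Theorem \ref{C}.

{\small
\begin{thebibliography}{99}

\bibitem{AIR} T. Adachi, O. Iyama and I. Reiten, $\tau$-tilting theory,
Compos. Math. 150 (2014), 415--452.

\bibitem{AH} L. Angeleri H\"ugel and M. Hrbek, Silting modules over commutative
rings, Int. Math. Res. Not. 2017, no. 13, 4131--4151.

\bibitem{AMV} L. Angeleri H\"ugel, F. Marks and J. Vit\'oria, Silting modules,
Int. Math. Res. Not. 2016, no. 4, 1251--1284.

\bibitem{BHPST} S. Bazzoni, I. Herzog, P. P\v r\'ihoda, J. \v Saroch and
J. Trlifaj, Pure projective tilting modules, arXiv:1703.04745.

\bibitem{B} G. M. Bergman, Modules over coproducts of rings,
Trans. Amer. Math. Soc. 200 (1974), 1--32.

\bibitem{BP} S. Breaz and F. Pop, Cosilting modules,
Algebr. Represent. Theory 20 (2017), 1305--1321.

\bibitem{CW} W. Cao and J. Wei, Strongly $n$-AIR-tilting modules,
arXiv:2402.17477.

\bibitem{K} I. Kaplansky, Projective modules, Ann. of Math. 68 (1958), 372--377.

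\bibitem{MP} K. Mousavand and C. Paquette, A proof of the Second
brick-Brauer--Thrall Conjecture for $E$-infinite algebras, arXiv:2609.31417.

\bibitem{N} W. K. Nicholson, Lifting idempotents and exchange rings,
Trans. Amer. Math. Soc. 229 (1977), 269--278.

\bibitem{Wa} R. B. Warfield, Jr., Exchange rings and decompositions of modules,
Math. Ann. 199 (1972), 31--36.

\bibitem{W} J. Wei, Large support $\tau$-tilting modules, preprint (2014),
as cited in \cite{ZW}.

\bibitem{ZW} P. Zhang and J. Wei, Cosilting complexes and AIR-cotilting modules,
J. Algebra 491 (2017), 1--31; arXiv:1601.01385.

\end{thebibliography}}
\end{document}
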